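\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbf{C}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\bbP}{\mathbf{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\Cl}{Cl}

\title{Mori contractions of submaximal length in any codimension.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

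\maketitle

\begin{abstract}
Dewer \cite{De} showed that the exceptional divisor of a divisorial elementary Mori contraction of submaximal length has a projective bundle or a quadric bundle as a birational model. We drop the assumptions that the contraction is divisorial and elementary. The general fibre of a normalized exceptional component of submaximal length is then a projective space, a quadric, or a scroll over a curve. Scrolls do occur for small elementary contractions, in every length. In the quadric case we describe the fibration up to isomorphism, without modifying the base. In particular, an equidimensional Mori fibre space of submaximal length and relative dimension at least two is a quadric bundle over a smooth base.
\end{abstract}

\section{Introduction}

We work over $\C$. The pseudoindex of a Fano manifold is the least anticanonical degree of a rational curve on it. Its two largest values determine the manifold:

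\begin{theorem}[\cite{CMSB}, \cite{Ke1}, \cite{Mi}, \cite{DH}]
A Fano manifold of dimension $n$ is a projective space if its pseudoindex exceeds $n$, and a quadric if its pseudoindex equals $n$.
\end{theorem}

In the relative setting, the pseudoindex is replaced by the length.

\begin{definition}[Length]
A \emph{Mori contraction} is a projective surjective morphism $f:X\to Y$ with connected fibres, not an isomorphism, from a smooth to a normal quasi-projective variety, such that $-K_X$ is $f$-ample. It is \emph{elementary} if $\rho(X/Y)=1$. Its \emph{length} $l(f)$ is the least degree of $-K_X$ on a contracted rational curve.
\end{definition}

Let $E$ be an irreducible component of the exceptional locus, with $E=X$ when $f$ is of fibre type. Let $c$ be its codimension and $n=\dim E-\dim f(E)$. The inequality of Ionescu and Wi\'sniewski \cite{Io}, \cite{Wi} reads
$$l(f)\leq n-c+1.$$
H\"oring and Novelli \cite{HN} treated the case of equality, called \emph{maximal length}, for every $c$. The next case, $l(f)=n-c$, is that of \emph{submaximal length}. It was studied by Dewer for $c=1$:

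\begin{theorem}[\cite{De}]\label{thm:dewer}
Let $f$ be a divisorial elementary Mori contraction of a projective manifold, with $l(f)=n-1$. Let $\Gamma$ be a contracted rational curve of degree $l(f)$, and let $E_{\rm eq}\to Z_{\rm eq}$ be the equidimensional locus of $f|_E$. There are two possibilities.
\begin{enumerate}
\item[$\bullet$] $-E\cdot\Gamma=2$, and this fibration becomes a family of projective spaces after normalization. For even $n$, it is itself the projectivization of a vector bundle.
\item[$\bullet$] $-E\cdot\Gamma=1$, and this fibration is birational to a quadric bundle. Its reducible fibres have two components, both normalized by $\bbP^n$.
\end{enumerate}
\end{theorem}

Earlier quadric bundle theorems are due to Takagi \cite{Ta}, for divisors contracted to curves in fourfolds, and to Andreatta and Wi\'sniewski \cite[Theorem 4.1]{AW}, for fibrations supported by $K_X+nL$ with $L$ a relatively ample line bundle.

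Dewer's proof uses the divisor $E$ in two ways: it gives an adjunction formula, and it is a polarization of degree at most $2$ on $\Gamma$. When $c\geq 2$ there is no such formula, and when $c\neq 1$ there is no such polarization. In this paper we treat all values of $c$.

\subsection{Setup and statement of the main result}

\begin{setup}\label{setup}
Let $f:X\to Y$ be a Mori contraction, not necessarily elementary. Let $E$, $c$ and $n$ be as above, with $n\geq 2$, and assume
$$l:=l(f)=n-c.$$
Let $\widetilde E$ be the normalization of $E$, let $\widetilde E\to\widetilde Z$ be the fibration in the Stein factorization of $\widetilde E\to f(E)$, and let $F$ be its general fibre.
\end{setup}

The condition $n\geq2$ only leaves out fibrations of relative dimension one.

\vspace{.2cm}\noindent
\textbf{Terminology.} Let $Z'\to\widetilde Z$ be a birational morphism from a normal quasi-projective variety, and $E'$ the normalization of the main component of $\widetilde E\times_{\widetilde Z}Z'$. We call $\pi:E'\to Z'$ a \emph{model} if it is equidimensional. The equidimensional locus of $\widetilde E\to\widetilde Z$ is a model. By flattening and resolution, there are also models with $Z'$ smooth and projective over $\widetilde Z$. These map onto all of $E$, including its jumping fibres.

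\emph{Projective bundles} and \emph{quadric bundles} are understood locally on the base for the analytic topology. The latter are flat families of quadrics in $\bbP^{n+1}$, of any rank.

A \emph{polarized variety} $(F,L)$ is a normal projective variety with an ample $\Q$-Cartier $\Q$-divisor. We call it a \emph{projective space} or a \emph{quadric} if $F$ is one and $L\equiv\cO(1)$. We call it a \emph{scroll} if some $\bbP^{n-1}$-bundle over a smooth curve has a birational morphism onto $F$, and $L$ has degree $1$ on the lines in its fibres.

\begin{theorem}\label{thm:main}
In Setup \ref{setup}, let $\pi:E'\to Z'$ be any model and $L=-\frac1lK_X$. One of the following holds.
\begin{enumerate}
\item[$(i)$] $F\simeq\bbP^n$, and $-K_X$ has degree $l$ or $l+1$ on its lines. The fibration $\pi$ is a projective bundle, except possibly when $l=1$ and this degree is $2$.

\item[$(ii)$] $(F,L)$ is a quadric. Over an analytic neighbourhood of any $z\in Z'$, either $\pi$ is a quadric bundle with reduced fibres, or $E'$ is a double cover of $\bbP^n\times Z'$ with algebra $\cO\oplus(\cO(-1)\boxtimes\mathcal M)$, where $\mathcal M$ is reflexive of rank one. In particular, $\pi$ is a quadric bundle over the smooth locus of $Z'$.

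\item[$(iii)$] $(F,L)$ is a scroll, and is neither a projective space nor a quadric. Every component of every fibre of $\pi$ is normalized by a projective space, a quadric or a scroll. In this case $c\geq1$, and $c\geq2$ if $f$ is elementary.
\end{enumerate}
\end{theorem}

Even for $c=1$, part $(ii)$ sharpens Theorem \ref{thm:dewer}: there the base has to be modified, and the resulting space is only shown to be the normalization of a quadric bundle. For $c=0$ we obtain the analogue for quadrics of \cite[Theorem 1.3]{HN}:

\begin{corollary}\label{cor:fibretype}
Let $f:X\to Y$ be an equidimensional Mori contraction of relative dimension $n\geq2$ and length $n$. Then $Y$ is smooth and $f$ is a quadric bundle.
\end{corollary}

One might expect the two cases of Theorem \ref{thm:dewer} to be the only ones for all elementary contractions. They are not:

\begin{theorem}\label{thm:example}
For all $l\geq1$ and $c\geq l+2$, there is a small elementary Mori contraction of a projective manifold which satisfies Setup \ref{setup} with
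$$E=F\simeq\bbP_{\bbP^1}\big(\cO^{\oplus n-2}\oplus\cO(2)^{\oplus2}\big),\qquad n=l+c,$$
and which has maximal length along no component of its exceptional locus.
\end{theorem}

The exception in $(i)$ is also needed; see Remark \ref{rem:exception}. Like \cite[Theorem 1.4]{HN}, Theorem \ref{thm:main} concerns the normalization of $E$. We do not decide whether $E$ is normal, nor whether $(iii)$ can occur for an elementary contraction with irreducible exceptional locus.

In \S3 we identify $F$, by extending the characterization of quadrics to normal varieties with arbitrary singularities. In \S4 we study the special fibres and prove Theorem \ref{thm:main}. The examples are built in \S5.

\section{Prerequisites}

A \emph{family} of rational curves on $F$ is an irreducible component $\cH$ of $\mathrm{RatCurves}^n(F)$; see \cite[II.2]{Kol}. It comes with a $\bbP^1$-bundle $q:\cU\to\cH$ and an evaluation map $ev:\cU\to F$. It is \emph{covering} if $ev$ is dominant. If the members through a point $x$ form a proper set, then by bend-and-break only finitely many of them contain a given second point. This set then has dimension at most $\dim F-1$.

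\begin{theorem}[\cite{CMSB}, Theorems 0.1 and 0.2; \cite{Ke2}, Theorem 3.3]\label{thm:families}
Let $\cH$ be a covering family on a normal projective $n$-fold $F$, whose members through a general point $x$ form a proper set.
\begin{enumerate}
\item[$(a)$] Every member through $x$ is immersed at $x$.
\item[$(b)$] $\dim\cH\leq2n-2$. If equality holds, $F$ is the quotient of $\bbP^n$ by the finite group $\pi_1(F_\reg)$, the quotient map being \'etale over $F_\reg$.
\item[$(c)$] If $\dim\cH=2n-2$ and $\cH$ is proper, then $F\simeq\bbP^n$ and $\cH$ is the family of lines.
\end{enumerate}
\end{theorem}

The next statement is a consequence of the optimal bend-and-break of Jovinelly, Lehmann and Riedl.

\begin{theorem}[\cite{FJLR}, Corollaries 2.3 and 1.3]\label{thm:FJLR}
Let $V$ be a projective klt variety.
\begin{enumerate}
\item[$(a)$] If the contraction of a $K_V$-negative extremal ray has a fibre component of dimension $d>0$, the ray contains a rational curve $C$ with $-K_V\cdot C\leq d+1$. The inequality can be taken strict if the contraction is birational.
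\item[$(b)$] If $V$ is Fano and $-K_V\cdot C>\dim V$ for all rational curves $C$, then $V$ is a projective space.
\end{enumerate}
\end{theorem}

\begin{theorem}[\cite{Fu}, Theorem 1.1, in degree $2$]\label{thm:fujita}
Let $\cL$ be a nef line bundle on a projective $n$-fold $T$, with $\cL^n=2$ and $h^0(T,\cL)=n+2$. Then $|\cL|$ has no base points and maps $T$ birationally onto a quadric in $\bbP^{n+1}$.
\end{theorem}

Rational curves of $L$-degree $1$ will be called \emph{$L$-lines}. We shall often assume
\begin{equation}\label{eq:length}
L\cdot C\geq1\quad\text{for every rational curve }C\subset F.
\end{equation}
Every family of $L$-lines is then proper. The \emph{genus} $g$ of a scroll is that of its base curve. We set $g=0$ for projective spaces and quadrics.

\begin{lemma}\label{lem:scroll}
Let $(F,L)$ be a projective space, a quadric or a scroll, of dimension $n\geq2$, satisfying \eqref{eq:length}. Then
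$$K_F\cdot L^{n-1}=2g-2-(n-1)L^n.$$
If $g=0$, then $L^n\geq1$. If $g=0$ and $L^n\leq2$, then $(F,L)$ is a projective space or a quadric.
\end{lemma}

\begin{proof}
Only scrolls need an argument. The formula follows from the canonical bundle formula on the bundle $\bbP(\mathcal E)$ mapping to $F$. If $g=0$, write $\mathcal E=\bigoplus\cO(a_i)$. The corresponding $n$ sections have $L$-degrees $a_i+t$ for some $t\in\Q$. These degrees add up to $L^n>0$, and each is either $0$ or at least $1$. Hence $L^n\geq1$.

If $L^n\leq2$, then either one degree is zero, or $n=2$ and both equal $1$. So all of them are integers, and $F$ is a rational normal scroll of degree $1$ or $2$.
\end{proof}

\section{The general fibre of the exceptional locus}

When $L$ is very ample, the following is a classical theorem of B.~Segre on varieties containing many lines.

\begin{theorem}\label{thm:segre}
Let $(F,L)$ be a polarized variety of dimension $n\geq2$ satisfying \eqref{eq:length}. If $F$ has a covering family $\cH$ of $L$-lines with $\dim\cH\geq2n-3$, then $(F,L)$ is a projective space, a quadric or a scroll.
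\end{theorem}

By Theorem \ref{thm:families} we may assume $\dim\cH=2n-3$. The proof takes four lemmas. The plan of computing the class of the divisor of tangent directions to $L$-lines comes from Dedieu and H\"oring \cite{DH}. They use auxiliary curves of twice the minimal degree on a manifold. We use instead the identity of Lemma \ref{lem:identity}, which does not depend on the singularities of $F$.

\begin{lemma}\label{lem:mmp}
Either $(F,L)$ is a scroll, or $F$ is a $\Q$-factorial terminal Fano variety with $\rho(F)=1$.
\end{lemma}

\begin{proof}
By \cite{BCHM} there is a projective birational morphism $\mu:V\to F$ with $V$ terminal and $\Q$-factorial, and $K_V$ nef over $F$. Put $M=\mu^*L$. On a resolution of $V$, the strict transform of a general member $C$ of $\cH$ is free and moves in dimension $2n-3$, so it has anticanonical degree $n$. Since $V$ is terminal, $-K_V\cdot C\geq n$.

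Each $K_V$-negative extremal ray is spanned by a rational curve $\Gamma$ with $-K_V\cdot\Gamma\leq n+1$. No curve of such a ray is contracted by $\mu$, so $M\cdot\Gamma\geq1$. The ratios $(-K_V\cdot\Gamma)/(M\cdot\Gamma)$ have numerators in a finite set and denominators in a fixed lattice. Hence they attain a maximum $\kappa$, on some ray $R$. By the cone theorem $K_V+\kappa M$ is nef, so $\kappa\geq n$. Thus all rational curves in $R$ have anticanonical degree at least $n$.

By Theorem \ref{thm:FJLR}$(a)$, the contraction of $R$ maps $V$ onto a point or a curve. In the first case $\rho(V)=1$ and $V=F$. In the second case the general fibre is $\bbP^{n-1}$ by Theorem \ref{thm:FJLR}$(b)$, and its lines have $M$-degree $n/\kappa$, which must be $1$. The relatively ample divisor $M$ therefore takes its least degree on contracted rational curves on these lines. By \cite[Proposition 3.5]{HN}, an equidimensional fibration of a normal variety over a smooth base with this property is a projective bundle. So $(F,L)$ is a scroll.
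\end{proof}

From now on we assume the second alternative. For $n=2$ it gives $(F,L)=(\bbP^2,\cO(1))$, so let $n\geq3$. The singular locus of $F$ has dimension at most $n-3$, so the members of $\cH$ meeting it form a set of dimension at most $2n-4$. Hence a general fibre $\ell$ of $q$ maps to a free curve in $F_\reg$, and $-K_F\equiv nL$. This curve avoids any given subset of codimension $2$, and it does not deform with two points fixed. Therefore
\begin{equation}\label{eq:standard}
T_F|_\ell\simeq\cO(2)\oplus\cO(1)^{\oplus n-2}\oplus\cO;
\end{equation}
see \cite[II.3.7, IV.2.9]{Kol}. On $\cU$, put $\lambda=ev^*L$ and $\psi=K_{\cU/\cH}$.

\begin{lemma}\label{lem:identity}
The class $\psi+2\lambda$ is the pullback of an ample class on $\cH$, and
$$\lambda^{n-1}\cdot\psi^{n-1}=-(n-1)\,\lambda^n\cdot\psi^{n-2}.$$
\end{lemma}

\begin{proof}
Numerical identities can be checked after a generically finite base change. We may then write $\cU=\bbP(\mathcal E)$, where $\mathcal E$ is a $\Q$-twisted bundle of rank two with tautological class $\lambda$. This gives
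$$\psi+2\lambda=q^*c_1(\mathcal E)=q^*q_*(\lambda^2),\qquad\lambda(\lambda+\psi)=q^*c_2(\mathcal E).$$
On $\cH$, the class $q_*(\lambda^2)$ is a positive multiple of the pullback of the Chow polarization, so it is ample. Since $\dim\cH<2n-2$, we have $\lambda^{n-1}(\lambda+\psi)^{n-1}=0$. Expand this product, using $\lambda^{n+1}=0$.
\end{proof}

Let $p:P\to F_\reg$ be the bundle of tangent directions, and $\zeta$ the class of the dual of its tautological subbundle. Over $F_\reg$, the differential of $ev$ along the fibres of $q$ is a section of $ev^*T_F\otimes\cO(\psi)$. Let $S$ be its zero scheme. Away from $S$ it defines the tangent map
$$\tau:\cU\dashrightarrow P,\qquad\tau^*\zeta=\psi.$$
The open set $F^\circ=F_\reg\setminus ev(S)$ is nonempty by Theorem \ref{thm:families}$(a)$. As $\psi$ is $ev$-ample, $\tau$ is finite over $F^\circ$. The closure $\cV$ of its image is thus a prime divisor in $P$. We write
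$$\cV\sim k\zeta+p^*B,\qquad B\equiv bL,$$
where $k\geq1$ and $B$ is a Weil divisor on $F$.

\begin{lemma}\label{lem:tangent}
We have $k=b=2$. The complement of $F^\circ$ has codimension at least $2$, and over $F^\circ$ the map $\tau$ is the normalization of $\cV$.
\end{lemma}

\begin{proof}
Let $m$ be the degree of $\tau$ onto $\cV$.

$\bullet$ \emph{We show $b\leq k$.} Let $\gamma\subset F_\reg$ be a general complete intersection curve for a large multiple of $L$, and $a=L\cdot\gamma$. Its preimage $\cU_\gamma$ is integral by Bertini's theorem. On a general fibre of $ev$ we have $\psi^{n-2}=mk$. Lemma \ref{lem:identity} and the equality $\zeta^n\cdot p^{-1}(\gamma)=K_F\cdot\gamma$ give
$$\psi^{n-1}\cdot\cU_\gamma=-(n-1)mka,\qquad\zeta^{n-1}\cdot\cV_\gamma=(b-nk)a.$$
On the blow-up of $\cU_\gamma$ along $S\cap\cU_\gamma$, the map $\tau$ is a morphism and $\tau^*\zeta=\psi-G$, with $G$ the exceptional divisor. For $t\gg0$ the classes $A=\psi+t\lambda$ and $D=\tau^*\zeta+t\lambda$ come from ample classes on $\cU_\gamma$ and on $\cV_\gamma$. So they are nef, and their sum is ample. In $A^{n-1}-D^{n-1}$ the terms in $t$ cancel, leaving
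$$ma(k-b)=A^{n-1}-D^{n-1}=G\cdot\sum_{i=0}^{n-2}A^iD^{n-2-i}\geq0.$$
Equality forces $G=0$. In that case $\gamma$ misses $ev(S)$, which then has codimension at least $2$.

$\bullet$ \emph{We show $b\geq2k-2$.} Along $\ell$, the variety $\cU$ is smooth and the normal bundle of $\ell$ is trivial. By \eqref{eq:standard}, $\ell$ is immersed in $F$ with normal bundle $N_\ell=\cO(1)^{\oplus n-2}\oplus\cO$. The kernel of $d\tau$ at $u\in\ell$ is $H^0(\ell,N_\ell(-2u))=0$, so $\tau$ is an immersion along $\ell$.

We have $\zeta\cdot\ell=-2$, so $K_P=-n\zeta+2p^*K_F$ has degree $0$ on $\ell$. Hence the normal line bundle $N_\tau$ of $\tau$ has degree $-2$ on $\ell$. The differential of an equation of $\cV$ is a nonzero map
\begin{equation}\label{eq:normal}
N_\tau|_\ell\to\cO(\cV)|_\ell,
\end{equation}
and the target has degree $b-2k$. This proves the inequality, and therefore $k\leq2$.

$\bullet$ \emph{We exclude $k=1$.} In that case $\cV$ is defined by a section of $\Omega_{F_\reg}(B)$ with no zeros in codimension one, hence with no zeros on $\ell$. So $\cV$ is smooth along $\tau(\ell)$, the map \eqref{eq:normal} is an isomorphism, and $b=0$. As $F$ is Fano, $B$ is a torsion class. The associated cyclic cover is \'etale in codimension one. It is thus a klt Fano variety carrying a nonzero reflexive $1$-form. But such a variety is rationally connected \cite{Zh}, and so has no such form \cite[Theorem 5.1]{GKKP}. Hence $k=b=2$, and equality holds in the first step.

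$\bullet$ \emph{We show $m=1$}, by a variant of an argument of Miyaoka \cite[V.3.7.5]{Kol}. Let $u\in\cU$ be general, let $\ell$ be the fibre through it, and suppose $\tau(u')=\tau(u)$. The curve $\ell$ lies over $F^\circ$, and $\tau$ is \'etale onto $\cV$ at $u'$. So some complete irreducible curve $\Gamma\ni u'$ maps onto $\tau(\ell)$. Since $\zeta+2p^*L$ has degree zero on $\tau(\ell)$, we get $(\psi+2\lambda)\cdot\Gamma=0$. By Lemma \ref{lem:identity}, $\Gamma$ is a fibre of $q$. It has the same image in $F$ as the general fibre $\ell$, so $\Gamma=\ell$ and $u'=u$.
\end{proof}

\begin{lemma}\label{lem:cover}
There is a finite surjective morphism $Q\to F$ from a normal quadric, under which $L$ pulls back numerically to $\cO_Q(1)$.
\end{lemma}

\begin{proof}
We build $Q$ from the $L$-lines meeting $\ell$. The pullback of $P$ to $\ell$ is the bundle $\bbP(\mathcal W)$ of rank one quotients of
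$$\mathcal W=\Omega_F|_\ell(1)=\cO(-1)\oplus\cO^{\oplus n-2}\oplus\cO(1).$$
Its tautological class is $\eta=\zeta+h$, where $h$ is the class of a fibre. Let $w_-,w_1,\dots,w_{n-2},w_+$ be the fibre coordinates. As $k=b=2$, the pullback of $\cV$ is defined by a section of $\mathrm{Sym}^2\mathcal W$. For degree reasons this section has the form
$$\Big(\alpha w_-+\sum\alpha_iw_i+\alpha_+w_+\Big)w_++q_0(w_1,\dots,w_{n-2}),$$
where $\alpha$ and the coefficients of $q_0$ are constants. The tangent direction of $\ell$ is $\{w_i=w_+=0\}$. At a general point of $\ell$ it is a smooth point of the fibre of $\cV$, so $\alpha\neq0$. After an automorphism of $\mathcal W$, the equation reads $w_-w_++q_0=0$.

Let $\Sigma\subset\bbP(\mathcal W)$ be this divisor if $q_0\neq0$, and its component $\{w_-=0\}$ if $q_0=0$. Then $\Sigma$ is normal, of class $2\eta$ or $\eta+h$ respectively. The direct image of $\cO_\Sigma(\eta)$ on $\ell$ is $\mathcal W$ or $\cO^{\oplus n-2}\oplus\cO(1)$, and its higher direct images vanish. In both cases
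$$h^0(\Sigma,\eta)=n,\qquad h^1(\Sigma,\eta)=0,\qquad(\eta^{n-1}+h\eta^{n-2})\cdot\Sigma=2.$$

A general point of $\Sigma$ maps to a smooth point of $\cV$. So by Lemma \ref{lem:tangent} the map $\Sigma\to\cV$ lifts to $\cU$. The $\bbP^1$-bundle $T=\Sigma\times_\cH\cU$ over $\Sigma$ then has a tautological section $\sigma$, with normal bundle $\cO(-\zeta)$. Put $\cL=\cO_T(\sigma+\eta)$. It has degree $1$ on the fibres and restricts to $\cO(h)$ on $\sigma$. Hence it is numerically the pullback of $L$ under the evaluation map $T\to F$, and it is nef. The sequence
$$0\to\cO_T(\eta)\to\cL\to\cO_\sigma(h)\to0$$
gives $h^0(T,\cL)=n+2$. Also $\cL^n=\sum_ih^i\eta^{n-1-i}\cdot\Sigma=2$.

By Theorem \ref{thm:fujita}, $\cL$ defines a birational morphism from $T$ onto a quadric $Q$, which is integral and therefore normal. It contracts the same curves as $T\to F$. So the latter factors through a finite morphism $Q\to F$.
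\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:segre}]
Both $K_Q$ and the pullback of $K_F$ are numerically $\cO_Q(-n)$, so $Q\to F$ is \'etale in codimension one. Hence $Q$ is terminal and has rank at least $4$. Its smooth locus is a vector bundle over a smooth quadric of dimension at least $2$, so it is simply connected. By purity, the preimage of $F_\reg$ is then the universal cover of $F_\reg$. Thus $F=Q/\Pi$, for a finite group $\Pi$ of projective transformations acting freely in codimension one.

Suppose $\Pi$ has a nontrivial element. Lift it to a diagonalizable automorphism of $\C^{n+2}$ preserving the quadratic form. Its eigenspaces $V_a$ and $V_{a'}$ are orthogonal unless $aa'=1$. In particular $V_a$ is totally isotropic for $a\neq\pm1$. Moreover:
\begin{center}
$(\dagger)$\quad two isotropic eigenvectors with distinct eigenvalues are never orthogonal.
\end{center}
Otherwise they would span an invariant line of $Q$ with a nontrivial action. Its image would have $L$-degree at most $\frac12$, against \eqref{eq:length}.

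Suppose $V_a$ contains a nonzero isotropic vector, with $a=\pm1$. By $(\dagger)$, the only other eigenspace is $V_{-a}$, and it has dimension $1$. Our element then fixes a divisor of $Q$, which is excluded. So $\dim V_{\pm1}\leq1$, and the remaining eigenspaces have total dimension at least $n\geq3$. By $(\dagger)$ they are among $V_a$ and $V_{1/a}$, for a single $a$. If both are nonzero, one has dimension at least $2$, and $(\dagger)$ fails. If only one is nonzero, it lies in the kernel of the form, whose rank is then at most $2$. These contradictions show that $F=Q$.
\end{proof}

\begin{proposition}\label{prop:general}
In Setup \ref{setup}, either $(F,-\frac1lK_X)$ satisfies the hypotheses of Theorem \ref{thm:segre}, or $F\simeq\bbP^n$ and $-K_X$ has degree $l+1$ on its lines.
\end{proposition}

\begin{proof}
Condition \eqref{eq:length} holds because $F\to X$ is finite. The positive-dimensional components of the fibres of $f$ are uniruled \cite[Theorem 2.1]{FJLR}. So we can choose a family of contracted rational curves on $X$ whose locus contains a dense subset of $E$, with the least possible anticanonical degree $d\geq l$. This locus is irreducible and lies in the exceptional locus, so its closure is $E$.

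As $X$ is smooth, the family has dimension at least $d+\dim X-3$. Its general members lift to $\widetilde E$. Hence $F$ has a covering family $\cH$ of degree $d$ with
$$\dim\cH\geq d+\dim X-3-\dim\widetilde Z=2n-3+(d-l).$$
If $d=l$ we are done. Otherwise, the members through a general point form a proper set by minimality of $d$. Theorem \ref{thm:families}$(b)$ then gives $d=l+1$ and $\dim\cH=2n-2$. If $l\geq2$, then $d<2l$, so $\cH$ is proper and Theorem \ref{thm:families}$(c)$ applies.

There remains the case $l=1$, $d=2$. Write $F=\bbP^n/\Pi$ as in Theorem \ref{thm:families}$(b)$. The members through a general point form a set of dimension $n-1$, and finitely many of them contain a given singular point. So a general member lies in $F_\reg$. It has degree $n+1$ for $-K_F$, hence lifts to a line. Thus $-K_X$ pulls back to $\cO_{\bbP^n}(2)$.

An element of $\Pi$ of order greater than $2$ acts with order greater than $2$ on some line joining two eigenvectors. The image of that line would have degree less than $1$. An involution preserves a line through a general point and acts nontrivially on it. The image of that line would have degree less than $d$. So $\Pi$ is trivial.
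\end{proof}

\section{Main theorem}

In \S4.1 and \S4.2, $\pi:E'\to Z'$ is an equidimensional projective fibration of normal varieties, of relative dimension $n\geq2$, and $L$ is a $\pi$-ample $\Q$-Cartier $\Q$-divisor. We consider two situations, where $C$ runs over the contracted rational curves.
\begin{enumerate}
\item[(P)] The general polarized fibre is a projective space, and $L\cdot C>\frac12$ for all $C$.
\item[(Q)] The general polarized fibre is a quadric, and $L\cdot C\geq1$ for all $C$.
\end{enumerate}

\subsection{Degenerations of projective spaces and quadrics}

The first lemma is the specialization argument of \cite[Proposition 3.1]{HN}.

\begin{lemma}\label{lem:special}
Assume that $L\cdot C>\frac12$ for all contracted rational curves, and that the general fibre has a covering family of $L$-lines of dimension at least $k$. Then the normalization of any component $D$ of any fibre has a proper covering family of $L$-lines of dimension at least $k$.
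\end{lemma}

\begin{proof}
Contracted $L$-lines cannot break, so their families are proper over $Z'$. For one of these families, the evaluation map onto $E'$ is surjective with general fibre of dimension at least $k+1-n$. The same bound then holds for all its fibres. The members through a general point of $D$ lie in $D$ and lift to its normalization.
\end{proof}

\begin{lemma}\label{lem:curve}
Assume that $Z'$ is a smooth curve, and let $E_0$ be a reduced fibre. Then $E_0\simeq\bbP^n$ in case {\rm(P)}, and $E_0$ is a quadric of rank at least $2$ in case {\rm(Q)}. In both cases $L|_{E_0}\equiv\cO(1)$.
\end{lemma}

\begin{proof}
Let $\nu:\coprod F_i\to E_0$ be the normalization and $\mathcal C=\nu_*\cO/\cO_{E_0}$. In case (P), each $(F_i,L)$ is a projective space by Lemma \ref{lem:special} and Theorem \ref{thm:families}$(c)$. The total degree is $1$, so there is one component. It has the same Hilbert polynomial as $E_0$, whence $\mathcal C=0$.

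In case (Q), Theorem \ref{thm:segre} applies to each $(F_i,L)$ by Lemma \ref{lem:special}. Let $g_i$ be the genus of $F_i$. The degrees $L^n\cdot F_i$ add up to $2$. On a normal projective $n$-fold, for divisible $t$,
$$\chi(tL)=\frac{L^n}{n!}\,t^n-\frac{K\cdot L^{n-1}}{2\,(n-1)!}\,t^{n-1}+O(t^{n-2}).$$
Compare the $F_i$ with a general fibre, using Lemma \ref{lem:scroll}. We find that the $(n-1)$-dimensional cycle of $\mathcal C$ has $L$-degree
$$\deg\mathcal C=\sum_i(1-g_i)-1.$$
If $E_0$ is irreducible, this forces $g_1=0$. Then $(F_1,L)$ is a quadric by Lemma \ref{lem:scroll}, and $\mathcal C=0$ as before.

Suppose $E_0$ is reducible. A general complete intersection curve in $E_0$ is a limit of connected curves, so $E_0$ is connected in codimension one. Hence $\deg\mathcal C>0$, and at least two of the $g_i$ vanish. By Lemma \ref{lem:scroll} there are exactly two components, both $(F_i,L)$ are projective spaces, and $\deg\mathcal C=1$.

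Let $D$ be an $(n-1)$-dimensional component of their intersection. Let $H_i\subset F_i$ be the reduced divisor over $D$, and $e_i$ its degree over $D$. The length of $\mathcal C$ at the generic point of $D$ is at least $e_1+e_2-1$. Therefore, for $i=1,2$,
$$(e_1+e_2-1)\,L^{n-1}\cdot D\leq1\leq\deg H_i=e_i\,L^{n-1}\cdot D.$$
It follows that $e_1=e_2=1$ and that the $H_i$ are hyperplanes. Both are normalizations of $D$, which identifies them. Gluing $F_1$ to $F_2$ along them gives a quadric of rank $2$ with a finite birational morphism onto $E_0$. It is an isomorphism, since $E_0$ is reduced and the Hilbert polynomials agree.
\end{proof}

\subsection{The case of an arbitrary normal base}

A \emph{branchvariety} of $\bbP^M$ is a reduced scheme with a finite morphism to $\bbP^M$. By Alexeev and Knutson \cite[Theorem 0.4]{AK}, flat families of equidimensional branchvarieties with a given Hilbert polynomial form a proper algebraic stack $\mathcal B$. It has finite stabilizers and a proper coarse moduli space. Over $\C$ it is thus a Deligne--Mumford stack.

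Case (P) of the next statement is essentially contained in \cite{HN} and \cite{De}. We include it because the proof covers both cases.

\begin{proposition}\label{prop:relative}
In case {\rm(P)}, $\pi$ is a projective bundle. In case {\rm(Q)}, $\pi$ has the local structure described in Theorem \ref{thm:main}$(ii)$.
\end{proposition}

\begin{proof}
Fix $z\in Z'$, and let $E_z$ be the reduced fibre over it. After shrinking $Z'$, a multiple $rL$ embeds $E'$ in $\bbP^M\times Z'$. The general fibres define a rational map $Z'\dashrightarrow\mathcal B$. Let $\mathcal S$ be the normalization of the closure of its graph, and $\mathcal Q\to\mathcal S$ the universal family. We have proper birational morphisms
$$\mathcal S\to Z'\qquad\text{and}\qquad\beta:\mathcal Q\to E'.$$
By Zariski's main theorem on coarse spaces, their fibres are connected and $\beta_*\cO_{\mathcal Q}=\cO_{E'}$. Let $W\subset\mathcal S$ be the fibre over $z$.

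Any $s\in W$ lies on the image of a smooth curve meeting the general locus of $\mathcal S$. Over this curve the family has reduced fibres and normal general fibre, hence normal total space. By Lemma \ref{lem:curve}, $Q_s$ is $\bbP^n$ in case (P) and a reduced quadric in case (Q).

Every component $D$ of $E_z$ satisfies $L^n\cdot D\geq1$. In case (P) this follows from Lemma \ref{lem:special} and Theorem \ref{thm:families}$(c)$. In case (Q), Theorem \ref{thm:segre} applies to the normalization of $D$. Its genus is $0$, because $D$ is dominated by a component of some $Q_s$, and we conclude by Lemma \ref{lem:scroll}.

\vspace{.2cm}
$\bullet$ \emph{The points of $W$.} Call $s\in W$ \emph{folded} if $Q_s\to E_z$ is a linear projection $Q_s\to\bbP^n$ of degree $2$, followed by the normalization $\nu:\bbP^n\to D$ of a component of $E_z$. The double covers $\{x^2=\varphi\}$ of $\bbP^n$, with $\varphi$ a nonzero quadratic form, are parametrized by a proper stack $\mathcal D$, the weighted projective stack with all weights $2$. Composition with $\nu$ gives a morphism $\mathcal D\to\mathcal B$, injective on points and bijective on stabilizers. In particular, the points folded over a given $D$ form a closed subset of $W$.

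We claim that the other points are finite in number and have trivial stabilizers. Let $s$ be one of them. By the bound on degrees, each component of $Q_s$ is the normalization of its image. This settles the claim when $Q_s$ is irreducible.

Otherwise $Q_s$ is made of two such normalizations, glued by an isomorphism $H_1\simeq H_2$ of hyperplanes over $E_z$. As $s$ is not folded, these hyperplanes lie over the nonnormal locus of $E_z$. So there are finitely many choices for them and for the gluing. A nontrivial automorphism of $Q_s$ over $E_z$ must exchange the two components. Identifying the components by it, we get $H_1=H_2$, and the gluing becomes an automorphism of this hyperplane over $E_z$. It has finite order, and it is not the identity since $s$ is not folded. So it acts nontrivially on an invariant line. The image of that line in $E_z$ has degree at most $\frac12$, which is excluded. The claim follows.

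Since $W$ is connected, either it is a single point which is not folded, or all its points are folded over the same $D$.

In the first case, $\mathcal S\to Z'$ is representable, finite and birational near $z$, hence an isomorphism there. Then $\beta$ is finite and birational, so it is an isomorphism too. Thus $\pi$ is flat near $z$, with fibre $\bbP^n$ or a reduced quadric. On this fibre $H^2(\cO)=H^1(\cO(1))=0$, so $\cO(1)$ and its sections extend to a neighbourhood. Hence $\pi$ is a projective bundle or a quadric bundle with reduced fibres near $z$. This finishes case (P).

\vspace{.2cm}
$\bullet$ \emph{A root of $\cO(rL)$.} Assume now that all points of $W$ are folded, so that $E_z=D$. The universal family over $\mathcal D$ maps to the one over $\mathcal B$. On coarse spaces this is a continuous injection of compact Hausdorff spaces, hence a homeomorphism onto its image. So the projections $Q_s\to\bbP^n$ fit into a continuous surjection $\beta^{-1}(E_z)\to\bbP^n$ lifting $\beta$. Since the fibres of $\beta$ are connected and $\nu$ is finite, $\nu$ is injective.

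Thus $E_z$ is homeomorphic to $\bbP^n$, and $c_1(rL)$ is divisible by $r$ in $H^2(E_z,\mathbf Z)$. From now on we shrink $Z'$ freely around $z$ in the analytic topology. By the Kummer sequence and proper base change, $\cO(rL)\simeq\cL^{\otimes r}$ for a line bundle $\cL$ on $E'$, and $\nu^*\cL\simeq\cO(1)$.

\vspace{.2cm}
$\bullet$ \emph{Sections of $\cL$.} Choose general points $p_0,\dots,p_n\in\bbP^n$. Near $\nu(p_i)$, take $n$ holomorphic functions on $E'$ restricting to local coordinates on $D$ centred at that point. Their zero locus $T_i$ is finite over $Z'$, and we trivialize $\cL$ on it. For $s\in W$, these functions form a regular sequence on $Q_s$ cutting out the fibre of $Q_s\to\bbP^n$ over $p_i$. So $\mathcal T_i=\beta^{-1}(T_i)$ is finite and flat of degree $2$ over $\mathcal S$.

The direct image $\mathcal E$ of $\beta^*\cL$ on $\mathcal S$ is locally free of rank $n+2$ and commutes with base change. Consider
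$$\mathcal E\to\cO_{\mathcal T_0}\oplus\cO_{\mathcal S}^{\oplus n},\qquad v\mapsto\Big(v|_{\mathcal T_0},\ \tfrac12\mathrm{tr}(v|_{\mathcal T_1}),\ \dots,\ \tfrac12\mathrm{tr}(v|_{\mathcal T_n})\Big).$$
On $Q_s=\{x^2=\varphi\}$, a section is of the form $ax+w$, with $a\in\C$ and $w$ a linear form on $\bbP^n$. It is sent to $(w(p_0)+ax,w(p_1),\dots,w(p_n))$. So the map is an isomorphism along $W$, hence everywhere after shrinking $Z'$.

The preimages of $(1,0,\dots,0),\dots,(0,\dots,0,1)$ are $n+1$ sections of $\beta^*\cL$. On each $Q_s$ with $s\in W$, they restrict to the basis of linear forms dual to the $p_i$. They descend to sections of $\cL$ without common zero on $E_z$. Since $\cL$ is $\pi$-ample of degree $2$, they define a finite morphism of degree $2$
$$E'\to\bbP^n\times Z'.$$
The trace splits its algebra as $\cO\oplus\mathcal N$, where $\mathcal N$ is reflexive of rank one and restricts to $\cO(-1)$ on the general fibre. Hence $\mathcal N\simeq\cO(-1)\boxtimes\mathcal M$, as one checks over the smooth locus of $Z'$. If $z$ is a smooth point, $\mathcal M$ is trivial near $z$, and $E'$ has an equation $x^2=\varphi$ in $\bbP^{n+1}\times Z'$.
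\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The fibres of a model are finite over $X$. So $-K_X$ is $\pi$-ample and has degree at least $l$ on contracted rational curves. We apply Proposition \ref{prop:general}. If $F\simeq\bbP^n$ with lines of degree $l+1$, and $l\geq2$, then $-\frac1{l+1}K_X$ satisfies (P). Proposition \ref{prop:relative} gives $(i)$.

In the other alternative, $(F,L)$ is a projective space, a quadric or a scroll by Theorem \ref{thm:segre}. The numbers $L^n$ and $K_F\cdot L^{n-1}$ are constant on a dense open set of the base. So by Lemma \ref{lem:scroll} all general fibres fall under the same case of the theorem. Proposition \ref{prop:relative} gives $(i)$ and $(ii)$. The description of the components in $(iii)$ follows from Lemma \ref{lem:special} and Theorem \ref{thm:segre}.

It remains to bound $c$ in case $(iii)$. If $c=0$, then $K_F\equiv-nL$. If $c=1$ and $f$ is elementary, then $E$ has degree at most $-1$ on $L$-lines. Adjunction gives $K_F+\Delta\equiv-aL$, where $\Delta\geq0$ is the conductor and $a\geq l+1=n$. In both situations
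$$2g-2+L^n=(K_F+nL)\cdot L^{n-1}\leq0.$$
Thus $g=0$ and $L^n\leq2$, and Lemma \ref{lem:scroll} rules out $(iii)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:fibretype}]
Here $f$ is its own model. It is not a projective bundle, as its length is $n$. So we are in case $(ii)$, and it suffices to show that $Y$ is smooth. This is clear where $f$ is flat, because $X$ is smooth.

Near any other point $y$, the product $\bbP^n\times Y$ is the quotient of $X$ by an involution. Its fixed locus is smooth. It contains a divisor dominating $Y$, which meets $f^{-1}(y)$ by properness. At such a point the involution is a reflection, so the quotient is smooth there. Hence $Y$ is smooth at $y$.
\end{proof}

\section{An example of a small elementary contraction with a scroll}

Fix $l\geq1$ and $c\geq l+2$, and put $n=l+c$. Let $(\C^*)^2$ act on $\C^{n+c+2}$ with the following weights:
$$\begin{array}{c|c|c|c}
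x_1,\dots,x_{n-2}&u_1,u_2&z_1,z_2&y_1,\dots,y_c\\\hline
(1,0)&(1,-2)&(0,1)&(-1,1)
\end{array}$$
For every character in the open first quadrant, the semistable locus is
$$\{x\neq0,\ z\neq0\}\cup\{u\neq0,\ z\neq0\}\cup\{x\neq0,\ y\neq0\}.$$
Each of the three pairs of weights is a basis of $\mathbf Z^2$. So the quotient $X_0$ is smooth, of dimension $N=n+c$. Let $f_0:X_0\to Y_0$ be its projective morphism onto the affine quotient, and $o\in Y_0$ the image of the origin.

\begin{lemma}\label{lem:toric}
The morphism $f_0$ is a small Mori contraction of length $l$, and an isomorphism over $Y_0\setminus\{o\}$. Its exceptional locus has two components,
$$E=\{y=0\}\simeq\bbP_{\bbP^1}\big(\cO^{\oplus n-2}\oplus\cO(2)^{\oplus2}\big)\qquad\text{and}\qquad G=\{u=0\}.$$
\end{lemma}

\begin{proof}
Every nonconstant invariant monomial involves some $u_i$ and some $y_j$. Hence $E$ and $G$ map to $o$. At a semistable point with $u\neq0$ and $y\neq0$, the cone spanned by the weights of the nonzero coordinates contains $(1,-2)$, $(-1,1)$ and $(1,1)$. It is therefore the whole plane. The orbit is then closed and free, so $f_0$ is an isomorphism there.

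The description of $E$ is read off from the weights. The class $-K_{X_0}$ is their sum, namely
$$(l,c-2)=l\,(1,1)+(c-2-l)\,(0,1).$$
The class $(1,1)$ is $f_0$-ample and $(0,1)$ is $f_0$-nef. So $-K_{X_0}$ is $f_0$-ample, of degree at least $l$ on contracted curves. The lines in the fibres of $E\to\bbP^1$ have degree exactly $l$.
\end{proof}

This contraction has relative Picard number two. To make it elementary, we change the algebraic structure of $Y_0$ while keeping its completion at $o$. The method is to perturb equations to high order and apply a Lefschetz theorem. It was used by Parameswaran and van Straten \cite{PvS} for surfaces, and by Brevik and Nollet \cite{BN} for hypersurfaces. We need two results.
\begin{enumerate}
\item[$\bullet$] On a normal projective variety of dimension at least $4$, restriction to a general member of an ample base point free system is an isomorphism of class groups \cite[Theorem 1]{RS}.
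\item[$\bullet$] The isomorphism class of a formal isolated singularity is unchanged when the generators of its ideal, together with their relations, are altered modulo a sufficiently high power of the maximal ideal \cite[Theorem 1.1]{MvS}.
\end{enumerate}

\begin{lemma}\label{lem:algebraize}
There is a normal projective variety $Y$, smooth outside a point $o$, such that $\widehat\cO_{Y,o}\simeq\widehat\cO_{Y_0,o}$ and $\Cl(\cO_{Y,o})$ is cyclic.
\end{lemma}

\begin{proof}
Replace $Y_0$ by a projective compactification which is smooth outside $o$, and embed it in $\bbP^{N+r}$ with $r\geq2$. Let $V$ be the intersection of $r-1$ general hypersurfaces of large degree containing $Y_0$. It is smooth outside $Y_0$. On $Y_0\setminus\{o\}$, it is singular where $r-1$ general sections of a globally generated bundle of rank $r$ are dependent. So $\dim\mathrm{Sing}\,V\leq N-2$, and the complete intersection $V$ is normal, of dimension $N+1$.

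Our hypersurfaces define an ample base point free system on the normalized blow-up of $\bbP^{N+r}$ along $Y_0$. Applying \cite{RS} repeatedly shows that $\Cl(V\setminus Y_0)$ is generated by $\cO(1)$. Thus $\Cl(V)$ is generated by $\cO(1)$ and $Y_0$.

Let $\mathfrak m$ be the ideal of $o$, let $h$ be a linear form not vanishing at $o$, and fix $j\gg0$. For $k\gg0$, the sections of $\mathfrak m^j\cO_V(Y_0)(k)$ together with $h^k$ span a linear system which embeds $V^\circ=V_\reg\setminus\{o\}$. Let $Y_1\subset V$ be a general member. It is a prime divisor, and $Y_1\setminus V^\circ$ has codimension at least $2$ in it. Apply \cite{RS} to the normalized closure of the image of $V^\circ$. We find that $\Cl(Y_1\cap V^\circ)$ is generated by the restrictions of $\cO(1)$ and $Y_0$.

Let $I\subset\cO_{V,o}$ be the ideal of $Y_0$. That of $Y_1$ is $(1+\varepsilon)I$, for some $\varepsilon\in\mathfrak m^j\cO_V(Y_0)$. Multiplication by $1+\varepsilon$ changes the generators of $I$ by elements of $\mathfrak m^j$, and does not change their relations over $\cO_{V,o}$. By the Artin--Rees lemma, the ideals of $Y_0$ and $Y_1$ in $\bbP^{N+r}$ then have generators and relations at $o$ which agree modulo $\mathfrak m^{j-j_0}$, with $j_0$ independent of $j$. By \cite{MvS}, their completed local rings at $o$ are isomorphic.

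In particular $(Y_1,o)$ is a normal isolated singularity, and its local class group is generated by the restriction of $Y_0$. We obtain $Y$ by resolving the other singularities of $Y_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:example}]
Since $f_0$ is small, $X_0$ is the relative Proj of $\bigoplus_{k\geq0}\cO_{Y_0}(-kK_{Y_0})$. The formation of this algebra commutes with completion. So the same construction on $Y$ gives a projective morphism $f:X\to Y$, which is an isomorphism away from $o$ and agrees with $f_0$ over the completed local ring at $o$. Hence $X$ is a projective manifold, and $f$ is a small Mori contraction of length $l$ with exceptional locus $E\cup G$.

We have $\mathrm{Pic}(X)=\Cl(Y)$, and the classes that are Cartier at $o$ have degree zero on contracted curves. As $\Cl(\cO_{Y,o})$ is cyclic, $f$ is elementary. The Ionescu--Wi\'sniewski bound is $l+1$ along $E$ and $l+2c-3$ along $G$, so neither is attained. Finally, $E$ is smooth of dimension at least $4$ and Picard number two. It is therefore neither a projective space nor a quadric.
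\end{proof}

\begin{remark}\label{rem:exception}
The exception in Theorem \ref{thm:main}$(i)$ occurs. Repeat the toric construction on $\C^8$, with two coordinates of weight $(1,0)$, two of weight $(0,1)$, and coordinates $u,v,y_1,y_2$ of weights $(1,-1)$, $(-1,1)$, $(-1,0)$, $(0,-1)$. The quotient is a smooth sixfold with anticanonical class $(1,1)$. Any seven of the weights span the plane as a cone, so the contraction is small. Its length is $1$.

The smooth fourfold $E=\{y_1=y_2=0\}$ is a component of the exceptional locus, with $n=3$ and $c=2$. The function $uv$ maps it equidimensionally onto the affine line. The general fibre is $\bbP^3$, with lines of degree $2$, and the fibre over $0$ is reducible.
\end{remark}

\end{document}
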